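\documentclass[aps,prb,amsmath,amssymb]{revtex4-2}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{Exact disentanglement rates in multi-spin systems under dephasing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We relate the disentanglement rate to the decoherence rates for an arbitrary state of any number of finite-level systems under any combination of local and collective dephasing. For the concurrence, the negativity, the distance from the separable states and every other convex semialgebraic measure, entanglement approaches its limit at the exact rate $\min_\omega\alpha_\omega\lambda_\omega$. Here the $\lambda_\omega$ are the decoherence rates, and the exponents $\alpha_\omega\ge1$ are rational or infinite and do not depend on the noise strengths. We evaluate the rate for the negativity in all cases, and for the distance whenever no coherence is protected from the noise. In the latter case the possible finite exponents are precisely the rational numbers from 1 to 2. Under a single collective field, by contrast, every rational exponent $\alpha\ge1$ occurs. This generalizes, and makes exact, an inequality found by Ann and Jaeger for particular two-spin and three-spin states.
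\end{abstract}

\maketitle

\section{INTRODUCTION}

The usefulness of a spin array for quantum information processing depends on how long its entanglement survives in a fluctuating environment. Coherence times are comparatively easy to measure, so it is natural to ask what they imply about entanglement. Yu and Eberly found that a pair of dephasing qubits can disentangle faster than either qubit decoheres \cite{YE03}, and later that entanglement can vanish in a finite time \cite{YE04}. Ann and Jaeger examined two classes of two-qubit pure states and generalized W and GHZ states of three qubits, under local and collective dephasing \cite{AJ07}. In each case they found that pairwise entanglement, when it decays, does so at least as fast as coherence. They obtained a similar result for pairs of qutrits \cite{JA07}. They left the comparison open for three-qubit entanglement, for lack of a tractable measure.

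Exact solutions and bounds are also known for other families, including special qudit states \cite{CMPB,Akh}, GHZ, cluster and related states \cite{GBB,Aol}, and states with time-invariant entanglement under collective noise \cite{CBG}. Factorization laws hold for determinant-like measures when a single party is noisy \cite{Kon}. The two-qubit states that undergo sudden death under local dephasing have been identified \cite{HZ}. More generally, the delicate case is known to be that in which the asymptotic state lies on the boundary of the separable set \cite{TC}. Reviews are given in \cite{Rev}. To our knowledge, none of this work gives the disentanglement rate of an arbitrary state, or says which ratios of disentanglement rate to decoherence rate are possible.

Here we address both questions. We find that the groups of coherences distinguished by the noise contribute to the entanglement independently, up to constant factors. Each contributes at its own decoherence rate multiplied by an exponent $\alpha\ge1$. We then find all possible values of this exponent for the distance from the separable states, a measure that detects multipartite and bound entanglement as well as pairwise entanglement. If all coherences decay, a finite exponent cannot exceed two. If the noise is collective, it can be any rational number not less than one.

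In Sec.~\ref{general} we introduce the model, derive the general rate law and evaluate it for the negativity. In Sec.~\ref{full} we treat systems in which all coherences decay, where the rate is given by a linear program. In Sec.~\ref{coll} we construct collectively dephasing states with any prescribed rational exponent, and show that the largest exponent grows doubly exponentially with the number of qubits. Section~\ref{concl} summarizes the results.

\section{\label{general}GENERAL $N$-PARTY SYSTEM}

\subsection{MODEL AND MEASURES}

Consider $N$ parties of finite dimension, with standard product basis $\ket{x}=\ket{x_1\cdots x_N}$. A party may be a qubit, a qudit or a register of qubits. The Hamiltonian is
\begin{equation}
H(t)=\sum_i B_i(t)Z_i ,\qquad
\langle B_i(t)B_l(t')\rangle=\Gamma_i\,\delta_{il}\,\delta(t-t') ,
\label{H}
\end{equation}
where $\hbar=1$ and the $B_i$ are finitely many zero-mean Gaussian fields with $\Gamma_i>0$. Each $Z_i$ is a sum of Hermitian one-party operators that are diagonal in the standard basis. Correlated white noise takes this form once its covariance matrix is diagonalized. The local and collective Hamiltonians of \cite{YE03,AJ07} correspond to $Z_i=\frac12\sum_j\sigma_z^j$, summed over the qubits that feel the $i$th field. The reduced state of any group of parties evolves according to a model of the same form, so our results also apply to subsystems.

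Let $Z_i\ket{x}=q_i(x)\ket{x}$, and call the vector $\omega=q(x)-q(y)$ the frequency of the matrix element $\rho_{xy}$. Averaging over the fields gives
\begin{equation}
\rho_{xy}(t)=\rho_{xy}(0)\,e^{-\lambda_{xy}t},\qquad
\lambda_{xy}=\lambda_\omega=\tfrac12\sum_i\Gamma_i\omega_i^2 .
\end{equation}
Let $\rho_\infty$ be the zero-frequency part of $\rho(0)$. For $\omega\neq0$, let $\Delta_\omega$ be the part with frequencies $\pm\omega$. Then
\begin{equation}
\rho(t)=\rho_\infty+\sum_{\omega\in\Omega}e^{-\lambda_\omega t}\Delta_\omega ,
\label{modes}
\end{equation}
where $\Omega$ contains one member of each pair $\pm\omega$ for which $\Delta_\omega\ne0$. This is the decomposition into modes of asymmetry \cite{MS}.

By a measure we mean a real function $E$ on states that is convex and invariant under local unitaries. Our main examples are the distance from the fully separable states and, for two parties, the negativity \cite{VW} and the concurrence \cite{Woo}:
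\begin{eqnarray}
D(\rho)&=&\min_{\sigma\ {\rm separable}}\|\rho-\sigma\|_1 ,\qquad
\mathcal N(\rho)=\tfrac12\big(\|\rho^{\rm PT}\|_1-1\big),\\
C(\rho)&=&\min\sum_\psi 2\Big[\sum_{a<a',\,b<b'}
|\psi_{ab}\psi_{a'b'}-\psi_{ab'}\psi_{a'b}|^2\Big]^{1/2}.
\label{conc}
\end{eqnarray}
Here PT denotes partial transposition, and the last minimum is over decompositions $\rho=\sum\ket\psi\bra\psi$ into unnormalized vectors.

A function is semialgebraic if its graph is a finite union of sets, each defined by finitely many polynomial equations and inequalities. In the minimizations above a bounded number of terms suffices, by Carath\'eodory's theorem. All three measures are therefore semialgebraic, by the Tarski--Seidenberg theorem, and so is the convex roof of the three-tangle \cite{CKW}. We use the standard fact that a semialgebraic function $f(s)$ either vanishes for all small $s>0$ or has the form
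\begin{equation}
f(s)=c\,s^{\alpha}\,[1+o(1)]\qquad(s\to0^+)
\label{puiseux}
\end{equation}
with $c\neq0$ and $\alpha$ rational \cite{BPR}.

We write $f\asymp g$ if $f/g$ stays between two positive constants in the limit considered. The disentanglement rate $\kappa_E$ is defined by
\begin{equation}
\delta E(t)\equiv E(\rho(t))-E(\rho_\infty)\asymp e^{-\kappa_Et}\qquad(t\to\infty),
\end{equation}
with $\kappa_E=\infty$ meaning that $\delta E$ vanishes after a finite time. The corresponding timescales are $\tau_{\rm dis}=1/\kappa_E$ and $\tau_{\rm dec}=1/\min_{\omega\in\Omega}\lambda_\omega$.

\subsection{DECOHERENCE AND DISENTANGLEMENT}

We first show that a single mode can be isolated by local operations. The operator $U_\theta=\exp(-i\sum_l\theta_lZ_l)$ is a local unitary, and conjugation by it multiplies a matrix element of frequency $\omega$ by $e^{-i\theta\cdot\omega}$. Let an overbar denote the average over $\theta$ in a cube whose side tends to infinity. For any state $\sigma$ with frequency components $\sigma_\omega$, and any $\omega\ne0$,
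\begin{equation}
\overline{U_\theta\sigma U_\theta^\dagger}=\sigma_0,\qquad
\overline{(1+\cos\theta\cdot\omega)\,U_\theta\sigma U_\theta^\dagger}
=\sigma_0+\tfrac12(\sigma_\omega+\sigma_{-\omega}).
\label{filter}
\end{equation}
Both weights are nonnegative and have mean one. Both results therefore lie in the convex hull of the local-unitary orbit of $\sigma$, which is compact, and so neither has a larger value of $E$ than $\sigma$. For the same reason, $E(\rho(t))\le E(\rho(0))$.

By Eq.~(\ref{filter}), $\rho_\infty+s\Delta_\omega$ is a state for $0\le s\le\frac12$. Define
\begin{equation}
f_\omega(s)=E(\rho_\infty+s\Delta_\omega)-E(\rho_\infty).
\end{equation}
This function is convex and vanishes at $s=0$. The first identity in Eq.~(\ref{filter}) shows that it is nonnegative, and the second that $f_\omega(\frac12)\le\delta E(0)$. Hence
\begin{equation}
0\le f_\omega(s)\le2s\,\delta E(0).
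\label{linear}
\end{equation}
For semialgebraic $E$, let $\alpha_\omega$ be the exponent of $f_\omega$ in Eq.~(\ref{puiseux}), with $\alpha_\omega=\infty$ if $f_\omega$ vanishes near zero. Equation~(\ref{linear}) gives $\alpha_\omega\ge1$.

Applying the second identity in Eq.~(\ref{filter}) to $\rho(t)$ bounds $\delta E(t)$ from below. For an upper bound, let $L=|\Omega|$ and note that at large times $\rho(t)$ is the uniform mixture of the $L$ states $\rho_\infty+Le^{-\lambda_\omega t}\Delta_\omega$. Thus
\begin{equation}
\max_\omega f_\omega\big(\tfrac12e^{-\lambda_\omega t}\big)\le\delta E(t)\le
\frac1L\sum_\omega f_\omega\big(Le^{-\lambda_\omega t}\big),
\end{equation}
and by Eq.~(\ref{puiseux}) the two sides have the same order of magnitude.

A bound valid at all times follows in the same way. Put $\Theta=2\sum_\omega e^{-\lambda_\omega t}$. If $\Theta\le1$, then
\begin{equation}
\rho(t)=(1-\Theta)\rho_\infty+\sum_\omega2e^{-\lambda_\omega t}\big(\rho_\infty+\tfrac12\Delta_\omega\big)
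\end{equation}
is a convex combination, so $\delta E(t)\le\Theta\,\delta E(0)$. If $\Theta>1$, this inequality follows from $\delta E(t)\le\delta E(0)$. We have proved the following.

\medskip\noindent\textbf{Result 1.} \textit{For every initial state, every noise of the form (\ref{H}) and every measure,}
\begin{equation}
0\le\delta E(t)\le2\,\delta E(0)\sum_{\omega\in\Omega}e^{-\lambda_\omega t}\qquad(t\ge0).
\end{equation}
\textit{If the measure is semialgebraic, the disentanglement rate exists and equals}
\begin{equation}
\kappa_E=\min_{\omega\in\Omega}\alpha_\omega\lambda_\omega .
\label{law}
\end{equation}
\textit{Each $\alpha_\omega\ge1$ is rational or infinite, and is independent of the strengths $\Gamma_i$.}\medskip

In particular $\tau_{\rm dis}\le\tau_{\rm dec}$. This is the relation found in \cite{AJ07}, now for all pure and mixed states. It includes the three-qubit comparison left open there, because no formula for the measure is needed.

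\subsection{BEHAVIOR OF THE NEGATIVITY}

For the negativity the exponents follow from perturbation theory; related expansions appear in \cite{CTG}. Put $A=\rho_\infty^{\rm PT}$, $W=\Delta_\omega^{\rm PT}$ and $J=\sgn A$, with $\sgn\,0=0$. Let $P$ be the projector onto the kernel of $A$. Then
\begin{equation}
2f_\omega(s)=\|A+sW\|_1-\|A\|_1 .
\end{equation}
Let $V_\theta$ be $U_\theta$ with the factor belonging to the transposed party complex conjugated. It commutes with $A$, and hence with $J$, while $\overline{V_\theta WV_\theta^\dagger}=0$. Therefore $\tr JW=0$.

Suppose first that $PWP\ne0$. The operator $J+\sgn(PWP)$ has norm one, and taking its trace against $A+sW$ gives $2f_\omega(s)\ge s\|PWP\|_1$. Thus $\alpha_\omega=1$.

Suppose next that $PWP=0$, and let $W'$ be the part of $W$ that is block diagonal with respect to the eigenspaces of $J$. For small $s$,
\begin{equation}
\|A+sW'\|_1=\tr J(A+sW')=\|A\|_1 .
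\end{equation}
If $[J,W]=0$, then $W=W'$ and $\alpha_\omega=\infty$. Otherwise we can write $W-W'=[A,F]$ with $F$ anti-Hermitian, because the blocks of $A$ have disjoint spectra. Then $e^{sF}(A+sW)e^{-sF}=A+sW'+O(s^2)$, so $f_\omega=O(s^2)$. For the reverse bound take the anti-Hermitian operator $G=\mu[J,W]$. One finds
\begin{equation}
\|A+sW\|_1\ge\tr Je^{sG}(A+sW)e^{-sG}
=\|A\|_1+s^2\big(\mu\|[J,W]\|_2^2+O(\mu^2)\big)+O(s^3).
\end{equation}
The coefficient of $s^2$ is positive for small fixed $\mu>0$, so $\alpha_\omega=2$.

\medskip\noindent\textbf{Result 2.} \textit{For every state, noise and bipartition, the negativity obeys Eq.~(\ref{law}) with}
\begin{equation}
\alpha_\omega=\begin{cases}
1,&PWP\ne0,\\
2,&PWP=0\ \text{and}\ [J,W]\ne0,\\
\infty,&PWP=0\ \text{and}\ [J,W]=0.
\end{cases}
\end{equation}

The negativity is Lipschitz continuous and vanishes on separable states, so $\mathcal N=O(D)$. For two qubits, or a qubit and a qutrit, also $D=O(\mathcal N)$, because $\rho+\mathcal N(\rho)\mathbb I$ has positive partial transpose and is therefore separable \cite{HHH}. For these systems Result 2 also gives $\kappa_D$ whenever $\rho_\infty$ is separable.

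\section{\label{full}FULLY DEPHASING SYSTEM}

Now suppose that $\rho_\infty$ is diagonal. For qubits this holds for every initial state as soon as each qubit feels some independent local noise, however weak, whatever collective noise is also present.

\subsection{DECOHERENCE AND DISENTANGLEMENT}

Call a basis string $z$ empty if $\rho_{zz}=0$. For $x\ne y$ with $\rho_{xy}(0)\neq0$, the box of $x$ and $y$ is the set of strings $z$ with $z_j\in\{x_j,y_j\}$ for all $j$. It is a cube with opposite vertices $x$ and $y$, neither of which is empty. Call a probability distribution $w$ on the box balanced if it gives probability $\frac12$ to $z_j=x_j$ whenever $x_j\ne y_j$. Define
\begin{equation}
m_{xy}=\max_{w\ {\rm balanced}}\ \sum_{z\ {\rm empty}}w(z).
\label{lp}
\end{equation}
If the box has no empty vertex, then $m_{xy}=0$. Otherwise $\frac12\le m_{xy}\le1$, since equal weights on a vertex and its opposite are balanced. We show that the coherence $\rho_{xy}$ contributes an amount of order $|\rho_{xy}(t)|^{1/m_{xy}}$ to $D$.

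\subsubsection{LOWER BOUND}

For a product vector $\phi$ and a balanced $w$, one has $|\phi_x\phi_y|=\prod_z|\phi_z|^{2w(z)}$. H\"older's inequality then gives, for every separable $\sigma$,
\begin{equation}
|\sigma_{xy}|\le\prod_z\sigma_{zz}^{\,w(z)} .
\end{equation}
Separability conditions of this type are due to G\"uhne and Seevinck \cite{GS}. Take $\sigma$ to be the separable state nearest to $\rho(t)$, and take $w$ optimal in Eq.~(\ref{lp}). Then $\sigma_{zz}\le D$ for empty $z$, and $\sigma_{zz}\le1$ for all $z$. Once $D\le1$, it follows that $|\rho_{xy}(t)|\le D+D^{m_{xy}}\le2D^{m_{xy}}$. For $m_{xy}>0$ this gives
\begin{equation}
D(\rho(t))\ge\big(\tfrac12|\rho_{xy}(t)|\big)^{1/m_{xy}} .
\label{lower}
\end{equation}

\subsubsection{UPPER BOUND}

Identify the box with $\{0,1\}^n$, so that $x=0\cdots0$ and $y=1\cdots1$. By linear programming duality, $m_{xy}$ is the least value at the center of the cube of an affine function that is nonnegative at all vertices and at least one at the empty ones. Dividing the optimal function by $m_{xy}$ gives an affine function $\ell$ with
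\begin{equation}
\ell(x)+\ell(y)=2,\qquad \ell(z)\ge0,\qquad \ell(z)\ge1/m_{xy}\ \text{ for empty }z .
\end{equation}
If $m_{xy}=0$, take $\ell\equiv1$.

Let $c$ be the smallest nonzero population divided by the number of coherent pairs $\{x,y\}$. Take $t$ so large that $\epsilon=|\rho_{xy}(t)|/c\le1$ for each pair. The vector with components $\sqrt c\,\epsilon^{\ell(z)/2}$ on the box, and zero elsewhere, is a product vector because $\ell$ is affine.

As is usual for GHZ-type states \cite{DC}, apply local phases $\exp(i\sum_j\theta_jz_j)$ to this vector and average its projector, with the $\theta_j$ uniformly random subject to a fixed sum. The element $(z,z')$ survives only if all components of $z-z'$ are equal. The result is a separable operator whose only off-diagonal elements are at $(x,y)$ and $(y,x)$. They have modulus $c\epsilon$, and a suitable choice of the fixed sum makes them equal to those of $\rho(t)$. The diagonal elements are at most $c$, and at most $c\,\epsilon^{1/m_{xy}}$ on empty strings.

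Add these operators for all coherent pairs. By the choice of $c$, no nonzero population of $\rho$ is exceeded, and any deficit can be filled with basis projectors. We obtain a separable operator $\rho(t)+S$, where $S\ge0$ is diagonal and supported on the empty strings. Normalizing it gives
\begin{equation}
D(\rho(t))\le2\,\tr S=O\Big(\max_{m_{xy}>0}|\rho_{xy}(t)|^{1/m_{xy}}\Big),
\end{equation}
which matches Eq.~(\ref{lower}). If all $m_{xy}$ vanish, then $S=0$.

\subsubsection{CONCURRENCE}

For two parties, $m_{xy}>0$ means that $(x_1,y_2)$ or $(y_1,x_2)$ is empty. The corresponding component vanishes for every vector in every decomposition of $\rho(t)$. Equation~(\ref{conc}) then gives $C\ge2\sum|\psi_x\psi_y|\ge2|\rho_{xy}(t)|$.

For the upper bound, repeat the preceding construction with one change. For each pair with $m_{xy}>0$, use the positive operator on $\ket x,\ket y$ that has the required off-diagonal elements and both diagonal elements equal to $|\rho_{xy}(t)|$. This writes $\rho(t)$ as a separable operator plus a positive operator of trace $2\sum_{m_{xy}>0}|\rho_{xy}(t)|$. By convexity, $C$ is at most a constant times this trace.

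\medskip\noindent\textbf{Result 3.} \textit{If $\rho_\infty$ is diagonal, then}
\begin{equation}
\kappa_D=\min_{m_{xy}>0}\frac{\lambda_{xy}}{m_{xy}},\qquad
\text{\textit{and for two parties}}\qquad
\kappa_C=\min_{m_{xy}>0}\lambda_{xy}.
\label{rates}
\end{equation}
\textit{The minima run over the nonzero coherences of $\rho(0)$, and an empty minimum is $\infty$. Each factor $1/m_{xy}$ lies between 1 and 2.}

\subsection{\label{qubits}BEHAVIOR OF QUBIT STATES}

Every rational number from 1 to 2 occurs as a factor. Mix the $N$-qubit GHZ state with all basis states whose number of ones differs from $k$, where $N/2\le k<N$. A balanced distribution has $N/2$ ones on average, so $m\le N/2k$. Equality is reached by spreading the weight $N/2k$ uniformly over the empty strings and putting the rest on $0\cdots0$. The only coherence has some rate $\lambda$, and
\begin{equation}
\kappa_D=\frac{2k}{N}\,\lambda .
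\label{ghz}
\end{equation}
This gives every rational number in $[1,2)$. The value 2 is attained by the fragile state $a\ket{00}+b\ket{01}+d\ket{11}$ of \cite{YE03,AJ07}, for which $m_{00,11}=\frac12$. In a collective field of strength $\Gamma$, Eq.~(\ref{rates}) gives $\kappa_D=4\Gamma$ and $\kappa_C=2\Gamma$. The latter agrees with \cite{AJ07}.

For three qubits all cases can be listed. If a box has two opposite empty vertices, then $m=1$. If it has empty vertices and they all lie in one facet, then $m=\frac12$. Up to relabeling, the only other possibility is the box of $000$ and $111$ with empty set $\{011,101,110\}$, for which $m=\frac34$ by Eq.~(\ref{ghz}). The possible three-qubit exponents of $D$ are thus
\begin{equation}
\alpha\in\{1,\ \tfrac43,\ 2,\ \infty\}.
\end{equation}
For the state of Eq.~(\ref{ghz}) with $\alpha=\frac43$, Result 2 gives the exponent 2 across every cut. Its three-party entanglement therefore decays more slowly than any of its negativities.

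The W and GHZ states of \cite{AJ07} have $m=1$ for all their coherences. Under multi-local noise, their distance from the separable states decays at exactly the slowest decoherence rate. The additional factor of two reported there for pairs within a W state refers to the squared concurrence.

The comparison in Result 1 must in general be made with the slowest decoherence rate. Consider $a\ket{00}+b\ket{01}+c\ket{10}$ under local fields of strength $\Gamma_1$ together with a collective field of strength $\Gamma_2>\Gamma_1$. Here $\kappa_C=\Gamma_1$, whereas the single-qubit coherences decay at the larger rate $(\Gamma_1+\Gamma_2)/2$.

\section{\label{coll}COLLECTIVELY DEPHASING SYSTEM}

No finite exponent found so far exceeds two. We now show that this restriction disappears when collective noise leaves some coherences intact. Fix a rational number $\alpha\ge2$. In the construction below, all implied constants depend only on $\alpha$.

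The construction draws on four known ideas. Chains of $2\times2$ positivity conditions represent rational powers \cite{BN}. Such chains can be very sensitive to small errors, as in Sturm's example \cite{Stu}. Binary constraints can be encoded in completely positive matrices, that is, sums of matrices $pp^T$ with $p\ge0$ \cite{Bur}. Finally, these matrices correspond to separable states \cite{Yu}.

The difficulty in combining these ideas is that a density matrix fixes all of its entries, whereas a chain needs free auxiliary variables. We hide each such variable in the parity of four signs, which second moments of the signs cannot detect.

\subsection{MODEL AND STATES}

\subsubsection{A CHAIN WITH EXPONENT $\alpha$}

Put $\beta_1=2/\alpha$ and $\beta_{j+1}=2\beta_j-c_j$, where $c_j=0$ if $\beta_j\le\frac12$ and $c_j=1$ otherwise. The $\beta_j$ lie in $(0,1]$ and have a common denominator. There are therefore indices $2\le j_0\le k$ with $\beta_{k+1}=\beta_{j_0}$. Define the block-diagonal real symmetric matrix
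\begin{equation}
Y(\epsilon,\zeta)=(u_1+\epsilon)\oplus(u_1-\epsilon)\oplus
\bigoplus_{j=1}^k\begin{pmatrix}u_{j+1}&u_j\\u_j&v_j\end{pmatrix}\oplus
\bigoplus_{j\le k,\ c_j=1}\begin{pmatrix}1&v_j\\v_j&0\end{pmatrix},
\label{chain}
\end{equation}
where $u_{k+1}$ stands for $u_{j_0}$, and $v_j=1$ when $c_j=0$. The free variables, listed as $\zeta=(\zeta_g)$, are $u_1,\dots,u_k$ and the $v_j$ with $c_j=1$. We call the displayed zeros in the last blocks the corners.

Write $Y(\epsilon,\zeta)=Y(\epsilon,0)+\sum_g\zeta_gY_g$. Each free variable occupies at most three positions on or above the diagonal. Hence
\begin{equation}
Y_g=f^g_{12}(f^g_{34})^T+f^g_{13}(f^g_{24})^T+f^g_{14}(f^g_{23})^T+\text{transpose},
\end{equation}
where the two vectors in each product are chosen as follows. In terms of coordinate vectors, they are $(e_i,e_l)$ for an off-diagonal position $(i,l)$ and $(e_i,e_i/2)$ for a diagonal position. They are zero if the product is not needed.

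For $s\in\mathbb R^4$ put $\varphi_g(s)=\sum_{i<l}s_is_lf^g_{il}$ and $\chi(s)=s_1s_2s_3s_4$. For $s\in\{\pm1\}^4$, only disjoint pairs of indices produce a term of degree four, so
\begin{equation}
\varphi_g(s)\varphi_g(s)^T=\chi(s)\,Y_g+(\text{terms of degree at most two in }s).
\label{parity}
\end{equation}

\subsubsection{HIDING THE FREE VARIABLES}

Consider real vectors $\xi=(a,b,y)$. For each free variable there is a number $a_g$ and a four-component vector $b_g$, and we call $(a,b)$ the label. The vector $y$ has the dimension of $Y$. Matrices of that dimension are regarded as acting on the $y$ coordinates. Define
\begin{eqnarray}
h(a,b)&=&\sum_g\sum_{i<l}\big(|b_{gi}+b_{gl}|-a_g\big)f^g_{il},\\
\mathcal K&=&\{\xi:\ |b_{gi}|\le a_g\text{ for all }g,i,\ \text{ and }\ y\ge h(a,b)\},
\end{eqnarray}
where vector inequalities are meant componentwise.

Each component of $h$ contains at most three absolute values, all with positive coefficients. It is therefore the maximum of at most eight linear forms. Writing out all the resulting inequalities gives $\mathcal K=\{\xi:\Lambda\xi\ge0\}$, where $\Lambda$ is an injective linear map into $\mathbb R^d$. There are at most $2k$ free variables and $4k+2$ components of $y$, so
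\begin{equation}
d\le8(2k)+8(4k+2)\le64k .
\label{dim}
\end{equation}

For $s\in\{\pm1\}^4$, let $\xi_{gs}$ be the vector with $a_g=1$, $b_g=s$, all other label components zero, and $y=\varphi_g(s)$. Since $|s_i+s_l|-1=s_is_l$, this vector lies in $\mathcal K$ and has $y=h(a,b)$. Moreover,
\begin{equation}
\frac1{16}\sum_s\chi(s)\,\xi_{gs}\xi_{gs}^T=Y_g .
\label{hide}
\end{equation}
Indeed, entries of $\xi_{gs}\xi_{gs}^T$ that involve a label have degree at most three in $s$ and drop out, and the other entries are given by Eq.~(\ref{parity}). We set
\begin{equation}
M(\epsilon)=\frac1{16}\sum_{g,s}\xi_{gs}\xi_{gs}^T+Y(\epsilon,0),\qquad
\hat M(\epsilon)=\Lambda M(\epsilon)\Lambda^T .
\end{equation}
These matrices are affine in $\epsilon$ and contain no other variable.

\subsubsection{THE BIPARTITE OPERATOR}

To a real symmetric $d\times d$ matrix $X$ associate the operator
\begin{equation}
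R(X)=\sum_iX_{ii}\ket{ii}\bra{ii}
+\sum_{i<l}X_{il}\big(\ket{il}+\ket{li}\big)\big(\bra{il}+\bra{li}\big)
\end{equation}
on $\mathbb C^d\otimes\mathbb C^d$ \cite{Yu}. It is supported on the symmetric subspace, satisfies $\bra{il}R(X)\ket{il}=X_{il}$, and is positive when $X$ has nonnegative entries. For $p\ge0$ the operator $R(pp^T)$ is separable, being the average of $(\ket\phi\bra\phi)^{\otimes2}$ over independent phases in $\phi_i=\sqrt{p_i}\,e^{i\theta_i}$.

Let $\delta(\epsilon)$ be the trace-norm distance from $R(\hat M(\epsilon))$ to the cone of unnormalized separable operators. We now show that $\delta(\epsilon)\asymp|\epsilon|^\alpha$ as $\epsilon\to0$ from either side.

\subsection{DISTANCE FROM THE SEPARABLE OPERATORS}

\subsubsection{UPPER BOUND}

For $|\epsilon|\le1$ put $\eta=|\epsilon|^{\alpha/2}$. Choose $u_j=\eta^{\beta_j}$, and $v_j=\eta$ when $c_j=1$. Then $u_1=|\epsilon|$ and $u_j^2=u_{j+1}v_j$.

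Let $\Pi$ be the diagonal matrix with ones at the corners and zeros elsewhere. Every block of $Y(\epsilon,\zeta)+\eta^2\Pi$ has nonnegative entries and rank at most one. It therefore has the form $yy^T$ with $y\ge0$, and $(0,0,y)\in\mathcal K$. By Eq.~(\ref{hide}),
\begin{equation}
M(\epsilon)+|\epsilon|^\alpha\Pi=
\frac1{16}\sum_{g,s}\big[1-\zeta_g\chi(s)\big]\xi_{gs}\xi_{gs}^T
+\big[Y(\epsilon,\zeta)+\eta^2\Pi\big].
\label{approx}
\end{equation}
Since $0\le\zeta_g\le1$, the right side is a sum of matrices $\xi\xi^T$ with $\xi\in\mathcal K$. Applying $\Lambda$ and $R$ turns it into a separable operator, so
\begin{equation}
\delta(\epsilon)=O(|\epsilon|^\alpha).
\label{up}
\end{equation}

Equation~(\ref{approx}) also shows that every entry of $\hat M(\epsilon)$ is at least $-O(|\epsilon|^\alpha)$, for both signs of $\epsilon$. The entries are affine in $\epsilon$ and $\alpha>1$, so each is either positive at $\epsilon=0$ or identically zero. Hence there is an $\epsilon_0>0$ such that $R(\hat M(\epsilon))\ge0$ for $|\epsilon|\le\epsilon_0$.

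\subsubsection{LOWER BOUND}

Let $|\epsilon|\le1$, and let $\eta\in(0,1]$ now be any number with $\delta(\epsilon)\le\eta^2$. We show in four steps that $|\epsilon|=O(\eta^{2/\alpha})$. Sums without indices run over the terms of a separable decomposition. No constant depends on the number of these terms.

\textit{(i) Reduction to vectors in $\mathcal K$.} Let $\sum\ket\phi\bra\phi\otimes\ket\psi\bra\psi$ lie within $\eta^2$ of $R(\hat M(\epsilon))$, with $\|\phi\|=\|\psi\|$ in each term. Its weight on the antisymmetric subspace is $\frac14\sum\|\,\ket\phi\bra\phi-\ket\psi\bra\psi\,\|_2^2$, and this is at most $\eta^2$. The vectors $p'_i=|\phi_i|^2$ and $p''_i=|\psi_i|^2$ therefore satisfy $\sum|p'-p''|^2\le4\eta^2$. The diagonal elements give $\sum p'p''^T=\hat M(\epsilon)+O(\eta^2)$. Putting $p=(p'+p'')/2\ge0$ and using $pp^T=\frac12(p'p''^T+p''p'^T)+\frac14(p'-p'')(p'-p'')^T$, we obtain
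\begin{equation}
\sum pp^T=\hat M(\epsilon)+O(\eta^2).
\label{pp}
\end{equation}

The range of $\hat M$ lies in that of $\Lambda$. By Eq.~(\ref{pp}), the squared distances of the vectors $p$ from the range of $\Lambda$ sum to $O(\eta^2)$. Hoffman's bound \cite{Hof} states that the distance of a point from a nonempty polyhedron is at most a constant times its violation of the defining linear constraints. We apply it to $\Lambda\mathcal K$, which is the intersection of the range of $\Lambda$ with the nonnegative orthant. It yields vectors $\xi\in\mathcal K$ with
\begin{equation}
\sum|p-\Lambda\xi|^2=O(\eta^2),\qquad
\sum\xi\xi^T=M(\epsilon)+O(\eta).
\label{xixi}
\end{equation}
The second estimate follows from the first by Eq.~(\ref{pp}), the Cauchy--Schwarz inequality and the injectivity of $\Lambda$. For each $\xi$ put $\tilde y=y-h(a,b)\ge0$, and define the positive semidefinite matrix $\tilde Y=\sum\tilde y\tilde y^T$.

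\textit{(ii) The corners of $\tilde Y$.} A corner coordinate $i$ occurs in only one of the vectors $f$, so $h_i$ contains a single absolute value. Thus $\tilde y_i=\min\{(\Lambda\xi)_+,(\Lambda\xi)_-\}$ for two rows $\pm$ of $\Lambda$, each of which is $y_i$ plus a linear form in the label. This minimum vanishes at every $\xi_{gs}$, and $Y(\epsilon,0)_{ii}=0$. It follows that $\hat M(\epsilon)_{+-}=0$.

By Eq.~(\ref{pp}), $\sum\min\{p_+,p_-\}^2\le\sum p_+p_-=O(\eta^2)$. Combining this with the first estimate in Eq.~(\ref{xixi}) gives
\begin{equation}
\tilde Y_{ii}=O(\eta^2)\quad\text{at every corner.}
\label{corner}
\end{equation}

\textit{(iii) The other entries of $\tilde Y$.} Put $\bar a=\sum_ga_g$, and consider the quadratic forms
\begin{equation}
Q_1(\xi)=\sum_{g\ne g'}a_ga_{g'}+\sum_{g,i}(a_g^2-b_{gi}^2),\qquad
Q_2(\xi)=\mathbf 1^T\Big[\bar a\,y-\sum_g\varphi_g(b_g)\Big],
\end{equation}
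where $\mathbf 1$ is the vector of ones. Both forms vanish at every $\xi_{gs}$, and neither has a term quadratic in $y$. Both therefore vanish as linear functionals on $M(\epsilon)$. Equation~(\ref{xixi}) then gives $\sum Q_1=O(\eta)$ and $\sum Q_2=O(\eta)$.

For a given $\xi$, choose $g$ with the largest $a_g$, and let $s$ be the sign pattern of $b_g$, with ties broken arbitrarily. Write
\begin{equation}
\xi=\xi'+(0,0,\tilde y)+r,\qquad\xi'=a_g\xi_{gs}.
\end{equation}
The remainder $r$ consists of the difference between the labels of $\xi$ and $\xi'$, together with the corresponding difference in $h$. Since $h$ is Lipschitz continuous,
\begin{equation}
|r|=O\Big(\sum_{g'\ne g}a_{g'}+\sum_i(a_g-|b_{gi}|)\Big).
\end{equation}
Now $\bar a=O(a_g)$ and $a_g(a_g-|b_{gi}|)\le a_g^2-b_{gi}^2$. Hence $|r|=O(\bar a)$ and $\bar a|r|=O(Q_1(\xi))$. Because $Q_2(\xi')=0$, we also have
\begin{equation}
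Q_2(\xi)=\bar a\,\mathbf 1^T\tilde y+Q_2(\xi'+r)=\bar a\,\mathbf 1^T\tilde y+O(\bar a|r|).
\end{equation}
Summing over terms and using $\tilde y\ge0$, we find $\sum\bar a|r|=O(\eta)$ and $\sum\bar a|\tilde y|=O(\eta)$.

Since $\xi\xi^T-\xi'\xi'^T-\tilde y\tilde y^T=O(\bar a|r|+\bar a|\tilde y|)$, there are weights $\pi_{gs}\ge0$ with
\begin{equation}
\sum_{g,s}\pi_{gs}\,\xi_{gs}\xi_{gs}^T+\tilde Y=M(\epsilon)+O(\eta).
\end{equation}
The label block of this equation shows that, for each $g$, the moments of $\pi_{gs}$ of degree at most two in $s$ are within $O(\eta)$ of those of the uniform distribution. By Eq.~(\ref{parity}), the $y$ block then reads
\begin{equation}
\tilde Y=Y(\epsilon,\zeta)+O(\eta),\qquad\zeta_g=-\sum_s\pi_{gs}\chi(s).
\label{Ytilde}
\end{equation}

\textit{(iv) Positivity of $\tilde Y$.} We apply Eqs.~(\ref{corner}) and (\ref{Ytilde}) to the blocks in Eq.~(\ref{chain}). The last blocks give $v_j=O(\eta)$ when $c_j=1$, so $v_j=O(\eta^{c_j})$ for all $j$. The middle blocks then give
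\begin{equation}
(|u_j|+\eta)^2=O\big((|u_{j+1}|+\eta)\,\eta^{c_j}\big).
\end{equation}
Let $\mu=\max_{j\le k}(|u_j|+\eta)/\eta^{\beta_j}$. Since $2\beta_j=\beta_{j+1}+c_j$ and $\beta_{k+1}=\beta_{j_0}$, this estimate implies $\mu^2=O(\mu)$, and so $\mu=O(1)$. The first two blocks finally give
\begin{equation}
|\epsilon|\le u_1+O(\eta)=O(\eta^{\beta_1})=O(\eta^{2/\alpha}).
\end{equation}
Together with Eq.~(\ref{up}), this proves that $\delta(\epsilon)\asymp|\epsilon|^\alpha$.

\subsection{DECOHERENCE AND DISENTANGLEMENT}

Let two registers of qubits feel one collective field of strength $\Gamma$, with $Z=\frac12\sum_j\sigma_z^j$ summed over all the qubits. In each register, encode $\mathbb C^d$ in basis strings with a fixed number of ones, which the field does not distinguish. Give the first register one further qubit, with $\sigma_x$ eigenstates $\ket\pm$. Consider
\begin{equation}
\rho(t)\propto\sum_\pm\ket\pm\bra\pm\otimes R\big(\hat M(\pm\epsilon_0e^{-\lambda t})\big),
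\qquad\lambda=\Gamma/2 .
\label{state}
\end{equation}
This operator is positive. Because $\hat M$ is affine, it is a constant term of the form $\mathbb I\otimes R_0$ plus a term $e^{-\lambda t}\sigma_x\otimes R_1$. It therefore has constant trace and solves the dephasing dynamics, and all of its decaying coherences have the rate $\lambda$.

Local projections preserve separability and do not increase the trace norm. The distance of the right side of Eq.~(\ref{state}) from the separable cone thus lies between $\max_\pm\delta(\pm\epsilon_0e^{-\lambda t})$ and $\sum_\pm\delta(\pm\epsilon_0e^{-\lambda t})$. For a state, the distances from the separable cone and from the separable states differ by at most a factor of two. Hence $D(\rho(t))\asymp e^{-\alpha\lambda t}$. The states of Eq.~(\ref{ghz}), placed in a collective field, supply the exponents below two.

\medskip\noindent\textbf{Result 4.} \textit{For every rational $\alpha\ge1$ there is a state of qubits, grouped into parties, with the following behavior in a single collective field. All its decaying coherences have the same rate $\lambda$, its limit is separable, and}
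\begin{equation}
\kappa_D=\alpha\lambda,\qquad\text{\textit{that is,}}\qquad\tau_{\rm dis}=\tau_{\rm dec}/\alpha .
\end{equation}
\textit{For $\alpha\ge2$ two parties suffice. By Result 1, no other finite exponent is possible.}

\subsection{DISCUSSION}

For $\alpha>2$, the negativity of the state (\ref{state}) has exponent greater than two, since $\mathcal N=O(D)$. By Result 2 it vanishes after a finite time. The state is bound entangled at all later times.

Large exponents are not peculiar to $D$. By Uhlmann's theorem \cite{Uhl}, a product decomposition $\sum\ket\phi\bra\phi$ of the nearest separable state can be matched by a decomposition $\rho=\sum\ket\psi\bra\psi$ with $\sum\|\psi-\phi\|^2\le D$. Equation~(\ref{conc}) and the Cauchy--Schwarz inequality then give $C=O(\sqrt D)$. The concurrence of the state (\ref{state}) never vanishes, so its rate is finite and at least $\alpha\lambda/2$.

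Finally, we ask how large a finite exponent of $D$ can be for two registers of $n$ qubits with a separable limit. Call the supremum $\alpha_{\max}(n)$. For $\alpha=2^k$ with $k\ge2$ one has $\beta_j=2^{j-k}$, and the chain closes after $k$ steps with $j_0=k$. The largest subspace of $n-1$ qubits with a fixed number of ones has dimension at least $2^{n-1}/n$. By Eq.~(\ref{dim}) we may take $k=\lfloor2^{n-7}/n\rfloor$ for $n\ge12$.

For an upper bound, let each party have dimension $d$. Consider the set of pairs $(s,\delta)$ for which $\rho_\infty+s\Delta_\omega$ lies within Hilbert--Schmidt distance $\delta$ of a separable state. Since $d^4$ product vectors suffice, this set is defined by polynomials of degree at most eight with $4d^5$ existentially quantified real variables. Eliminating $\nu$ such variables yields a description by polynomials of degree $2^{O(\nu)}$ (\cite{BPR}, Theorem 14.16).

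The graph of the distance lies on the boundary of this set. Some nonzero polynomial of that degree therefore vanishes on the graph along a sequence $s\to0$. If the distance behaves as $cs^\alpha$, two monomials $s^i\delta^j$ and $s^{i'}\delta^{j'}$ of this polynomial must have the same order. Then $\alpha=(i-i')/(j'-j)$, which is at most the degree. The choice of norm does not affect the exponent. Setting $d=2^n$, we conclude that
\begin{equation}
2^{\lfloor2^{n-7}/n\rfloor}\le\alpha_{\max}(n)\le2^{O(32^n)} .
\end{equation}
The largest finite exponent thus grows doubly exponentially with $n$. If any independent local noise is added to every qubit, Result 3 applies instead, and every finite exponent is at most two.

\section{\label{concl}CONCLUSIONS}

We have shown that, under any combination of local and collective dephasing, the entanglement of every finite-dimensional state converges at least as fast as its slowest decaying coherence. For semialgebraic measures the exact rate is the minimum of the decoherence rates multiplied by exponents that are rational or infinite. We have given this rate explicitly for the negativity in general. We have also given it for the concurrence and the distance from the separable states whenever all coherences decay. For the distance, the possible finite exponents are precisely the rational numbers in $[1,2]$ when all coherences decay, and precisely those in $[1,\infty)$ when collective noise is allowed to protect some of them.

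These rates describe large times, and the accompanying constants depend on the state. The states with exponents above two are large and finely tuned. We have not determined the smallest system in which such an exponent occurs, nor whether one occurs when every party is a single qubit.

\end{document}
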